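# How renowned can copied citations make a paper?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of random-citing scientists, an author cites $m$ random papers and copies each of their references with probability $p$. The accepted solution, a power law, ignores the fact that a reference list mentions a paper only once. We solve the model without this approximation and prove a single formula for the citation count of the paper of rank $j$, valid on both sides of the threshold $mp=1$ and through it. Below the threshold the power law survives. At the threshold it becomes a Zipf–Mandelbrot law with a shift proportional to $\ln N$, where $N$ is the number of papers. Above it, order $N^{1-1/(mp)}$ papers are each cited by a positive fraction of the literature. The total number of citations then grows as $N^{2-1/(mp)}$, and not as the previously predicted $N^{mp}$. We also find the limit law of the length of a reference list in this phase, extending a theorem of Janson from $p=1$ to every $p>1/m$.

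Derek Price once extrapolated the exponential growth of science and found that before long there would be two scientists for every man, woman, child and dog [1]. He concluded that the growth had to saturate. A law of growth is incomplete until one knows where it stops.

Citations must saturate too, since no paper can have more citations than there are papers. Simkin and Roychowdhury [2] explained the observed distribution of citations by **the model of random-citing scientists (RCS)**. In their rate equations the citation count of a paper grows as $N^{mp}$, which overtakes $N$ when $mp>1$. Their fit to the data, $m=3$ and $p=1/4$, is not far from this regime: copying a third of the references would reach its border. The trouble is that the equations count a paper twice when it appears in two of the lists being copied. Krapivsky and Redner [3] stated that this is asymptotically harmless for $mp<2$. We shall see that it changes the top of the ranking at $mp=1$, and the growth exponent of the total number of citations for every $mp>1$. Rigorous results in this regime were available for perfect copying, $p=1$ [4], [5] (see Appendix D).

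Here is the model. Papers are numbered $1,2,\dots$, and the first has no references. The author of paper $n+1$ picks $M$ papers, independently and uniformly from the first $n$, and cites them. For each pick, the author copies each reference of the picked paper with probability $p\in(0,1]$. All these choices are independent, and **a paper reached several times is cited once**. The number $M\ge1$ may be constant, or drawn afresh for each author. It has mean $m>1$, finite variance and generating function $G$. We write $a=mp$.

One pick yields a citation of a paper that has $K$ citations with probability $(1+pK)/n$. The new manuscript therefore cites that paper with probability exactly

$$g\Big(\frac{K+1/p}{n}\Big),\qquad g(x)=1-G(1-px). \tag{1}$$

Replacing $g(x)$ by its tangent $ax$ gives the equations of Ref. [2]. According to them, the fraction of papers with at least $k$ citations is

$$\Pi_k=\kappa\,\frac{\Gamma(k+1/p)}{\Gamma(k+1/p+1/a)}\sim\kappa k^{-1/a},\qquad \kappa=\frac{\Gamma(1/p+1/a)}{\Gamma(1/p)}. \tag{2}$$

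This is correct for rarely cited papers (Lemma 1 in Appendix A). To describe the renowned ones, let $K^{(1)}(N)\ge K^{(2)}(N)\ge\dots$ be the ranked citation counts when there are $N$ papers. For $\nu\ge1$ let $z_\nu(n)$ solve

$$\frac{dz}{dn}=g\Big(\frac zn\Big),\qquad z(\nu)=1. \tag{3}$$

The career of an individual paper is random even at leading order. The ranking is not: **the paper of rank $j$ has the citations of a deterministic paper published at time $j/\kappa$**.

**Theorem 1.** *Fix $p_0>0$ and $\varepsilon>0$. With probability tending to one as the integer $\omega\to\infty$, uniformly in $p\in[p_0,1]$, the following hold simultaneously for all $N$ and $j$:*

$$\Big|\frac{K^{(j)}(N)}{z_{j/\kappa}(N)}-1\Big|\le\varepsilon\quad\text{if }\omega\le j\le N/\omega, \tag{4}$$

$$K^{(1)}(N)\le(1+\varepsilon)\,\omega\, z_1(N/\omega)\quad\text{if }N\ge\omega. \tag{5}$$

The proof is in Appendix A. Solving Eq. (3) gives the phase diagram. For $a>1$, put $b=1-1/a$ and let $x_*$ be the positive root of $g(x)=x$. This is the survival probability of a branching process with $\mathrm{Bin}(M,p)$ offspring. Define

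$$h(x)=x\exp\int_0^x\Big(\frac{a-1}{g(v)-v}-\frac1v\Big)dv,\qquad 0<x<x_*. \tag{6}$$

The function $h$ increases from $0$ to $\infty$, and we denote its inverse by $H$. Let $T_N(k)$ be the number of papers with at least $k$ citations, and $L_N$ the total number of citations.

**Theorem 2.** *Let $N\to\infty$. The formulas for $K^{(j)}$ below hold uniformly over $1\le j\le J_N$, for any $J_N=o(N)$, except that in (a) we also require $j\to\infty$.*

*(a) If $a<1$, then almost surely $K^{(j)}\sim(\kappa N/j)^a$, the largest count is of exact order $N^a$, and $L_N\sim mN/(1-a)$.*

*(b) Let $p$ depend on $N$ so that $a=1+\theta/\ln N$ with $\theta$ a fixed real number, and put $\beta=E[M(M-1)]/(2m^2)$. Then, in probability,*

$$K^{(j)}\sim\frac{N}{e^{-\theta}(j/m)^a+\beta\,\dfrac{1-e^{-\theta}}{\theta}\ln N},\qquad L_N\sim m\,\frac{e^\theta-1}{\theta}\,N\ln N. \tag{7}$$

*For $\theta=0$ both ratios involving $\theta$ are read as $1$, and the relations hold almost surely.*

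*(c) If $a>1$, then almost surely*

$$K^{(j)}\sim N\,H\big((\kappa N^b/j)^a\big),\qquad L_N\sim\kappa N^{2-1/a}\int_0^{x_*}h(x)^{-1/a}dx. \tag{8}$$

*In particular $K^{(1)}/N\to x_*$, and $T_N(xN)\sim\kappa N^bh(x)^{-1/a}$ for $0<x<x_*$.*

The proof is in Appendix B. Part (a) covers the parameters fitted in Ref. [2], and shows that their power law extends to all but the first few ranks. For constant $M=m$ and $p=1/m$, part (b) reads

$$K^{(j)}\sim\frac{mN}{j+\frac{m-1}{2}\ln N}.$$

This is a Zipf–Mandelbrot law, a form that has been fitted to citation data [6]. Here its shift is not a free parameter. For $M=2$ and $p>1/2$, part (c) is elementary as well:

$$x_*=\frac{2p-1}{p^2},\qquad T_N(xN)\sim\kappa N^b\Big(\frac1x-\frac1{x_*}\Big)^{1/a},\qquad L_N\sim\frac{\pi\kappa\, x_*^b}{a\sin(\pi/a)}\,N^{2-1/a}.$$

The limiting tail has infinite slope at $x_*$, so the histogram of citations turns upward before it ends. Note also that the prescription of Ref. [2], to replace a random $M$ by its mean, fails at the top of the ranking once $a\ge1$. The constant $\beta$ involves the variance of $M$, and $x_*$ involves its whole distribution.

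Above the threshold the total number of references is asymptotically deterministic. The length $R_N$ of the reference list of paper $N$ is not. To describe it, take a family tree $\mathcal T$ that starts with $M$ individuals. Each individual lives for an exponential time of mean one and then leaves an independent number of children, distributed as $M$. Independently of $\mathcal T$, declare each individual open with probability $p$. Let $Y(t)$ count the individuals alive at time $t$ that are open together with all their ancestors. Then $e^{-(a-1)t}Y(t)$ is a nonnegative martingale, and we call its limit $W$.

**Theorem 3.** *If $a>1$, then*

$$\frac{R_N}{N^{b}}\ \longrightarrow\ \kappa\,\Gamma(b)\,E\big[W^{1/a}\mid\mathcal T\big]\quad\text{in distribution}, \tag{9}$$

*and the limit is not constant.*

The proof is in Appendix C. When $p=1$ and $M=m$, the conditioning has no effect, and $W$ is $m-1$ times a Gamma variable of shape $m/(m-1)$. The prefactor equals $\pi/(m\sin(\pi/m))$, and Eq. (9) becomes Janson's limit law [4].

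How renowned, then, can copying make a paper? If every author picks two papers and copies three quarters of their references, the leader ends up cited by eight ninths of the literature. So does the runner-up, and so does every paper of rank much smaller than $N^{1/3}$. At leading order, citations cannot tell these classics apart.

## Appendix A

In this Appendix the positive constants $C,c$ depend only on $p_0$ and the law of $M$. Let $K_i(n)$ be the citation count of paper $i$ when there are $n$ papers.

Extend $g$ by $g(x)=1$ for $x\ge1/p$, and put $r(x)=g(x)/x$. Since $g$ is concave and nondecreasing, $r$ is nonincreasing, $r\le a$ and $|xr'(x)|\le a$. For $0<x\le1$ we have $r(x)\ge g(1)\ge p$. On this interval write

$$g(x)=ax-B(x)x^2.$$

For $M\ge2$ and $0\le y\le1$ one has $y^2\le My-1+(1-y)^M\le\binom M2y^2$. Hence $c\le B(x)\le C$. By dominated convergence, $B(x)\to p^2E\binom M2$ as $x\to0$, uniformly in $p$.

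The differential equation in (3) can be written as $d\ln z/d\ln n=r(z/n)$. A solution with $z(n_0)\le n_0$ keeps $z(n)\le n$, and so

$$(n/n_0)^{p}\le z(n)/z(n_0)\le(n/n_0)^a\qquad(n\ge n_0). \tag{10}$$

Of two solutions, the larger has the smaller logarithmic derivative. Thus

$$1\le z_\nu(n)/z_{\nu'}(n)\le(\nu'/\nu)^a\qquad(1\le\nu\le\nu'\le n). \tag{11}$$

Finally, $r(x)=a-B(x)x$ gives

$$z_\nu(n)=(n/\nu)^a\exp\Big(-\int_\nu^nB\big(z_\nu(u)/u\big)\frac{z_\nu(u)}{u^2}\,du\Big), \tag{12}$$

and the integral is at most $Cz_\nu(n)/\nu$.

The plan is to count the papers that reach a logarithmic number of citations, and then to show that almost all of them follow the differential equation forever after.

**Lemma 1.** *There is $\eta>0$ such that, with probability tending to one as $\omega\to\infty$, uniformly in $p\in[p_0,1]$,*

$$|T_n(k)-n\Pi_k|\le Cn^{4/5}\quad\text{for all }n\ge\omega\text{ and all }k\le\eta\ln n.$$

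*Proof.* Put $\lambda_k=m+ak$. Eq. (2) gives $\Pi_0=1$ and $\Pi_k=\lambda_{k-1}(\Pi_{k-1}-\Pi_k)$. Let $e_k(n)=E\,T_n(k)-n\Pi_k$, so that $e_0=0$. For $k\ge1$ and $q=g((k-1+1/p)/n)$, Eq. (1) yields

$$e_k(n+1)=(1-q)e_k(n)+q\,e_{k-1}(n)+(nq-\lambda_{k-1})(\Pi_{k-1}-\Pi_k).$$

Since $|g(x)-ax|\le Cx^2$ for all $x\ge0$, the last term is at most $Ck^2/n$ in absolute value. Induction on $n$ for $\max_{l\le k}|e_l(n)|$ gives $|e_k(n)|\le Ck^2\ln(n+1)$.

For the variance, give each pick of each paper $v$ one coin for every $i<v$. The coin decides whether $i$ is copied, should it be in the picked list. The data of different papers (the number $M$, the picks and the coins) are independent. We use the Efron–Stein inequality [7]: the variance of a function of independent variables is at most half the sum of the mean squared changes caused by resampling them one at a time.

Resample the data of paper $v$. This can change the indicator of $K_i(n)\ge k$ only if $K_i(v-1)<k$ and $v$ cites $i$ in one of the two versions. When $v$ cites $i$, there is a chain of picks from $v$ to $i$ whose intermediate papers all cite $i$. As $K_i(v-1)<k$, this chain has at most $k$ steps.

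By breadth-first exploration, the number of papers within $k$ picks of $v$ is stochastically dominated by the total size of generations $1,\dots,k$ of a Galton–Watson process with offspring $M$. Generation $d$ has second moment at most $(EM^2)^d$, so the total has second moment at most $k^2(EM^2)^k$. Therefore

$$\operatorname{Var}T_n(k)\le2nk^2(EM^2)^k.$$

For small enough $\eta$ this is at most $Cn^{1.1}$ whenever $k\le2\eta\ln n$. By Chebyshev's inequality, a deviation of $n^{4/5}$ from the mean has probability at most $Cn^{-1/2}$. These probabilities are summable over $n=l^5$, $l=1,2,\dots$, and $k\le2\eta\ln n$. The gaps between fifth powers are $O(n^{4/5})$ and $T_n(k)$ is nondecreasing in $n$, which covers the remaining $n$. ∎

**Lemma 2.** *Let $z$ solve $dz/dn=g(z/n)$ with $z(n_0)=s$, where $n_0$ is an integer and $1\le s\le n_0$. Let $0<\delta\le1$, and condition on the first $n_0$ papers. If a paper has $K(n_0)\le s$, then*

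$$P\big(K(n)>e^\delta z(n)\text{ for some }n\ge n_0\big)\le Ce^{-c\delta^2s}.$$

*If it has $K(n_0)\ge s$, the same bound holds for the event that $K(n)<e^{-\delta}z(n)$ for some $n\ge n_0$.*

*Proof.* We may assume that $\delta^2s$ exceeds a large constant. By Eq. (1), $K(n)$ is a Markov chain with steps $0$ and $1$. Two copies driven by the same uniform variables stay ordered. It is therefore enough to bound both probabilities for the chain started at $\lfloor s\rfloor$ or $\lceil s\rceil$.

Put $Z_n=K(n)+1/p\ge s$, $\xi_n=Z_{n+1}-Z_n$ and $q_n=g(Z_n/n)$. Each value of $Z$ is left at most once, so

$$\sum_{n\ge n_0}\xi_n/Z_n^2\le\sum_{l\ge0}(s+l)^{-2}\le2/s. \tag{13}$$

Let $A_n=\sum_{u=n_0}^{n-1}(\xi_u-q_u)/Z_u$. For $|\tau|\le s/4$, the product

$$\prod_{u=n_0}^{n-1}(1+\tau\xi_u/Z_u)\,e^{-\tau q_u/Z_u}$$

is a nonnegative supermartingale, because $1+y\le e^y$. Using $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$ and Eq. (13), it is at least $\exp(\tau A_n-2\tau^2/s)$. The maximal inequality with $\tau=\pm\delta s/16$ gives

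$$P\big(\sup_n|A_n|>\delta/4\big)\le2e^{-\delta^2s/128}. \tag{14}$$

Summing the increments $\xi_u\ln(1+1/Z_u)$ of $\ln Z$, and using Eq. (13) again, we get

$$\ln Z_n=\ln s+\sum_{u=n_0}^{n-1}\frac{r(Z_u/u)}u+A_n+O(1/s).$$

The function $r(z(u)/u)$ has derivative $O(1/u)$. Replacing an integral by a sum thus gives

$$\ln z(n)=\ln s+\sum_{u=n_0}^{n-1}\frac{r(z(u)/u)}u+O(1/n_0).$$

Both errors are uniform in $n$. Hence $D_n=\ln(Z_n/z(n))$ satisfies

$$D_n=A_n+O(1/s)+\sum_{u=n_0}^{n-1}d_u.$$

Here $|d_u|\le a/u$, and $d_uD_u\le0$ because $r$ is nonincreasing.

Suppose $D_n>0$. Let $u$ be the last earlier time with $D_u\le0$, or $u=n_0$ if there is none. All the terms $d_{u+1},\dots,d_{n-1}$ are nonpositive, so $D_n\le2\sup|A|+O(1/s)$. The case $D_n<0$ is symmetric. Outside the event in Eq. (14), therefore,

$$|\ln(K(n)/z(n))|\le\delta/2+O(1/s)\le\delta\quad\text{for all }n\ge n_0.\qquad∎$$

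*Proof of Theorem 1.* Fix a small $\delta$ and consider the grid $\nu=e^{\delta l}$, $l=1,2,\dots$. We claim that, with probability tending to one as $\omega\to\infty$, the following holds for all grid points $\nu\ge\omega$ and all $N\ge\omega\nu$:

(∗) At least $e^{-\delta}\kappa\nu$ papers have $K_i(N)\ge e^{-\delta}z_\nu(N)$, and at most $e^\delta\kappa\nu$ papers have $K_i(N)>e^\delta z_\nu(N)$.

Let $n_0$ be the first integer with $z_\nu(n_0)\ge\frac\eta2\ln\nu$, and put $s=z_\nu(n_0)$. Then $s\le\frac\eta2\ln\nu+1$, and $n_0\le\nu s^{1/p_0}$ by Eq. (10).

Suppose $\omega\nu\le n\le n_0$, or $n=n_0$. Then $z_\nu(n)$ is large, and it equals $(1+o(1))(n/\nu)^a$ by Eq. (12). On the event of Lemma 1, Eq. (2) gives

$$T_n(\lceil z_\nu(n)\rceil)=(1+o(1))\,n\kappa\, z_\nu(n)^{-1/a}+O(n^{4/5})=(1+o(1))\kappa\nu.$$

Here $o(1)$ is uniform as $\omega\to\infty$. This proves (∗) for $N\le n_0$. It also shows that the set $S$ of papers with $K_i(n_0)\ge s$ has $(1+o(1))\kappa\nu$ members.

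Call a member of $S$ *stray* if its count falls below $e^{-\delta}z_\nu(n)$ at some time $n\ge n_0$. Call any other paper, including one published after $n_0$, stray if its count exceeds $e^\delta z_\nu(n)$ at some such time. Apply Lemma 2 from time $n_0$ to the existing papers, and from time $i$ to each paper $i>n_0$. By Eq. (10), the expected number of strays is at most

$$Cn_0e^{-c\delta^2s}+C\sum_{i>n_0}e^{-c\delta^2s(i/n_0)^{p_0}}\le Cn_0e^{-c\delta^2s}\le\nu^{1-2\gamma}$$

for large $\nu$ and some $\gamma=\gamma(\delta)>0$. By Markov's inequality, there are more than $\nu^{1-\gamma}$ strays with probability at most $\nu^{-\gamma}$. This is summable over the grid, so (∗) follows for all $N>n_0$ as well.

Now take $\omega\le j\le N/\omega$. Since $c\le\kappa\le C$, we may use (∗) with $c\omega$ in place of $\omega$. Apply it at a grid point in $[e^\delta j/\kappa,\,e^{2\delta}j/\kappa]$ and at one in $[e^{-3\delta}j/\kappa,\,e^{-2\delta}j/\kappa]$. Together with Eq. (11), this gives

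$$e^{-(1+2a)\delta}\le K^{(j)}(N)/z_{j/\kappa}(N)\le e^{(1+3a)\delta},$$

which proves Eq. (4).

For Eq. (5), observe that $\omega z_1(n/\omega)$ is the solution that equals $\omega$ at time $\omega$. Every paper is below it at time $\omega$ or at its later date of publication. By Lemma 2, the probability that any paper ever exceeds it by the factor $e^\delta$ is at most

$$C\omega e^{-c\delta^2\omega}+C\sum_{i>\omega}e^{-c\delta^2\omega(i/\omega)^{p_0}},$$

which tends to zero. ∎

## Appendix B

We prove Theorem 2. From here on constants may also depend on $p$ or $\theta$. We work on the event of Theorem 1, and let first $N\to\infty$ and then $\varepsilon\to0$. For fixed $p$ this event almost surely occurs for arbitrarily large $\omega$, which gives the almost sure statements. By Eqs. (4) and (10), papers of rank above $N/\omega$ have at most $C\omega^a$ citations each. They contribute $O(N)$ to $L_N$.

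*(a)* For $a<1$, Eq. (10) shows that the integral in Eq. (12) is $O(1/\nu)$. Thus $K^{(j)}\sim(\kappa N/j)^a$. The order of $K^{(1)}$ follows from $K^{(1)}\ge K^{(\omega)}$ and Eqs. (5) and (10).

For $\omega'\ge\omega$, the ranks up to $N/\omega'$ contribute at most $CN\omega'^{\,a-1}+O(N^a)$ to $L_N$. The other papers have at most $k=\lceil C\omega'^{\,a}\rceil$ citations. Hence

$$0\le L_N-\sum_{l=1}^kT_N(l)\le CN\omega'^{\,a-1}+O(N^a).$$

Using Lemma 1 and letting $\omega'\to\infty$, we get $L_N/N\to\mu=\sum_{l\ge1}\Pi_l<\infty$. Summing the recursion for $\Pi_l$ gives $\mu=m+a\mu$.

*(b)* In the time $t=\ln(n/\nu)$, the ratio $x=z_\nu(n)/n$ obeys

$$dx/dt=g(x)-x. \tag{15}$$

So $u=1/x$ obeys $du/dt=-(a-1)u+B(1/u)$, with $u(0)=\nu$. At $t=\ln(N/\nu)$ this gives

$$\frac N{z_\nu(N)}=e^{-\theta}\nu^a+\int_0^te^{-(a-1)(t-v)}B(1/u(v))\,dv. \tag{16}$$

The exponential in the integrand lies between $e^{-|\theta|}$ and $e^{|\theta|}$, and $B\ge c$. The same formula at earlier times therefore gives $u(v)\ge cv$. Consequently $B(1/u(v))\to\beta$ as $v,N\to\infty$.

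If $\nu\le\ln^2N$, the integral in Eq. (16) is thus asymptotic to $\beta\theta^{-1}(1-e^{-\theta})\ln N$. If $\nu>\ln^2N$, both the integral and this expression are negligible beside the first term. Since $\kappa\to\Gamma(m+1)/\Gamma(m)=m$, we obtain the first part of Eq. (7) for $j\ge\omega$. For $j<\omega$, the count $K^{(j)}$ lies between $K^{(\omega)}$ and the bound (5). By Eq. (16), these have the same asymptotics up to factors $1\pm\varepsilon$.

The ranks up to $\ln^2N$ contribute $O(N\ln\ln N)$ to $L_N$. The ranks from $\ln^2N$ to $N/\omega$ contribute $(1+O(\varepsilon)+o(1))\,me^\theta N\sum j^{-a}$. The sum is asymptotic to $\theta^{-1}(1-e^{-\theta})\ln N$, which completes Eq. (7).

*(c)* The function $F(x)=g(x)-x$ is strictly concave on $[0,1]$, with $F(0)=0$, $F'(0)=a-1>0$ and $F(1)\le0$. It has a unique zero $x_*$ in $(0,1]$, and this zero is simple. Every solution of Eq. (15) started in $(0,1]$ converges to $x_*$.

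The integrand in Eq. (6) equals $vB(v)/F(v)$. It is positive, bounded near zero, and not integrable at $x_*$. Hence $h(x)\ge x$, $h(x)=x(1+O(x))$ near zero, and $h(x)\to\infty$ as $x\to x_*$. Also $h'F=(a-1)h$, so along a solution of Eq. (15) below $x_*$,

$$h(x(t))=e^{(a-1)t}h(x(0)). \tag{17}$$

Moreover $d\ln H/d\ln y=F(H)/((a-1)H)$ lies in $(0,1]$, so $H$ does not amplify relative errors. For large $\nu$ it follows that

$$z_\nu(N)=N\,H\big(h(1/\nu)(N/\nu)^{a-1}\big)=(1+O(1/\nu))\,N\,H\big((N^b/\nu)^a\big).$$

This proves the first part of Eq. (8) for $j\ge\omega$. For $j<\omega$, use $K^{(\omega)}$ and Eq. (5) again: both $z_{\omega/\kappa}(N)/N$ and $\omega z_1(N/\omega)/N$ tend to $x_*$. The formula for $T_N(xN)$ follows by inverting the continuous, strictly increasing function $H$.

Now let $\psi$ be Lipschitz on $[0,1]$ with $\psi(0)=0$. The ranks above $N/\omega$ contribute $O(1)$ to $\sum_i\psi(K_i(N)/N)$. The other ranks form a Riemann sum in $s=j/(\kappa N^b)$, dominated through $H(s^{-a})\le\min(1,s^{-a})$. Therefore, almost surely,

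$$N^{-b}\sum_{i\le N}\psi\big(K_i(N)/N\big)\to\kappa\int_0^\infty\psi\big(H(s^{-a})\big)\,ds. \tag{18}$$

Take $\psi(x)=x$. Since $H(s^{-a})>x$ exactly when $s<h(x)^{-1/a}$, this is the second part of Eq. (8). ∎

## Appendix C

We prove Theorem 3. The idea is that the recent picks behind paper $N$ form the tree $\mathcal T$, while the older literature enters only through Eq. (18).

*Step 1: the function $H$ and the tree.* Let $Y_1(t)$ be the analogue of $Y(t)$ started from one open individual, and let $W_1$ be its martingale limit. By the backward equation for Markov branching processes [8], $x(t)=1-E(1-x_0)^{Y_1(t)}$ solves Eq. (15) with $x(0)=x_0$. Choose $1-x_0=\exp(-ye^{-(a-1)t})$, use Eq. (17), and let $t\to\infty$. This gives

$$E\,e^{-yW_1}=1-H(y).$$

Let $W_1,W_2,\dots$ be independent copies, and put $\psi_k(x)=1-(1-x)^k$. Since $\int_0^\infty(1-e^{-ws^{-a}})\,ds=\Gamma(b)w^{1/a}$, we have

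$$\int_0^\infty\psi_k\big(H(s^{-a})\big)\,ds=\Gamma(b)\,E(W_1+\dots+W_k)^{1/a}. \tag{19}$$

Let $\mathcal T_t$ be the tree up to time $t$, without the open marks. The branching property gives

$$E[W^{1/a}\mid\mathcal T_t]=e^{-bt}E\big[(W_1+\dots+W_{Y(t)})^{1/a}\mid\mathcal T_t\big], \tag{20}$$

where the $W_l$ are independent of $\mathcal T_t$ and $Y(t)$. The right side depends only on the shape of $\mathcal T_t$, that is, on its genealogy without the lifetimes.

Since $EW\le a$, the left side converges to $E[W^{1/a}\mid\mathcal T]$ almost surely and in mean as $t\to\infty$. This limit is not constant. Indeed, fix a possible initial population size. With positive probability none of these individuals dies before time $t$, and then Eq. (20) equals a constant times $e^{-bt}$. For large $t$ this is less than $EW^{1/a}$, which is positive because $H>0$.

*Step 2: a second moment.* Let $R_u^I$ count the references of paper $u$ that have numbers at least $I$. We claim that

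$$Q_n:=\sum_{u\le n}E(R_u^I)^2\le Cn\,(n/I)^{2a-2}\qquad(n\ge I\ge1). \tag{21}$$

Put $Z=K_i(n)+1/p$. Since $g(x)\le ax$, the mean of $Z(Z+1)$ grows by a factor at most $1+2a/n$ at step $n$. Hence

$$E\,K_i(n)^2\le C(n/i)^{2a}. \tag{22}$$

By Minkowski's inequality, the average $n^{-1}\sum_{u\le n}R_u^I=n^{-1}\sum_{i\ge I}K_i(n)$ has second moment at most $C(n/I)^{2a-2}$.

Given the first $n$ papers, $R_{n+1}^I$ is at most a sum of $M$ independent copies of $1+\mathrm{Bin}(R_U^I,p)$, with $U$ uniform on $\{1,\dots,n\}$. Expanding the square gives

$$Q_{n+1}\le(1+mp^2/n)\,Q_n+C(n/I)^{2a-2},\qquad Q_I=0.$$

Since $mp^2\le a<2a-1$, Eq. (21) follows by induction.

*Step 3: exploring the picks.* Fix $t$ and $\varepsilon$, and put $n=\lfloor Ne^{-t}\rfloor$ and $I=\lceil\varepsilon N^b\rceil$. Reveal the picks of paper $N$, then those of each picked paper with number above $n$, and so on. A pick that lands in $\{1,\dots,n\}$ is a *leaf*, and we do not reveal where it lands.

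Regard a pick from $v$ to $u$ as an individual with lifetime $\ln(v/u)$. Writing $u=\lceil(v-1)U\rceil$ with $U$ uniform on $(0,1)$ couples these lifetimes to exponential ones. The tree $\mathcal T_t$ is almost surely finite and has distinct death times. So, with probability tending to one, no paper above $n$ is picked twice and the explored tree has the shape of $\mathcal T_t$. We work on the event that no such paper is picked twice.

Let $\mathcal G$ be the information consisting of the explored tree and the first $n$ papers. Given $\mathcal G$, the leaves $l$ land at independent uniform papers $U_l\le n$. For $i\le n$, let $O_i$ be the set of leaves $l$ for which all coins labelled $i$ on the path from $N$ to $l$, including $l$, say "copy". Given $\mathcal G$, the sets $O_i$ are independent, identically distributed, and independent of the $U_l$. Their size has the law of $Y(t)$ given the shape of the tree. Write $w_l=P(l\in O_i\mid\mathcal G)$.

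Leave aside the explored papers and the $U_l$ themselves, whose number is bounded in probability. Paper $N$ cites any other paper $i$ exactly when $i\le n$ and $U_l$ cites $i$ for some $l\in O_i$. Let $X$ count the $i\in[I,n]$ with this last property. Then $|R_N-X|\le I+O_P(1)$. Furthermore, $E[X\mid\mathcal G]$ differs by at most $I$ from

$$S_{N,t}=\sum_{i\le n}E\big[\psi_{|O_i|}(K_i(n)/n)\mid\mathcal G\big].$$

For each shape, $|O_i|$ takes finitely many values. Eqs. (18)–(20) thus give

$$N^{-b}S_{N,t}\to\kappa\,\Gamma(b)\,E[W^{1/a}\mid\mathcal T_t]\quad\text{in distribution}. \tag{23}$$

*Step 4: concentration.* Apply the Efron–Stein inequality to $X$, conditionally on $\mathcal G$. Put $V=n^{-1}\sum_{u\le n}(R_u^I)^2$.

Resampling $U_l$ changes $X$ by at most the sum, over the two versions, of the number of $i\ge I$ such that $l\in O_i$ and $U_l$ cites $i$. This number is $\mathrm{Bin}(R_{U_l}^I,w_l)$, and its second moment is at most $w_lV$. Resampling the sets $O_i$ contributes at most $E[X\mid\mathcal G]\le V\sum_lw_l$ in total. Hence

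$$\operatorname{Var}(X\mid\mathcal G)\le3V\sum_lw_l.$$

By Eq. (21), $EV\le C\varepsilon^{2-2a}e^{-2(a-1)t}N^{2b}$. The sum $\sum_lw_l$ converges in distribution to $E[Y(t)\mid\mathcal T_t]$, whose mean is $ae^{(a-1)t}$. The product of these two bounds is of order $e^{-(a-1)t}N^{2b}$. Markov's inequality for each factor, followed by Chebyshev's inequality for $X$, now shows that for every $\varepsilon>0$

$$\lim_{t\to\infty}\limsup_{N\to\infty}P\big(|R_N-S_{N,t}|>4\varepsilon N^b\big)=0.$$

Together with Eq. (23) and the martingale convergence in Step 1, this proves Eq. (9). ∎

## Appendix D

The RCS model and the distribution (2) are due to Simkin and Roychowdhury [2], who derived the latter from linear rate equations. If every author makes a single pick, no reference can be reached twice and the linear equations are exact. That case was solved in Refs. [3] and [9].

Krapivsky and Redner [3] also considered several picks. Neglecting repeats, they obtained $mN/(1-a)$, $mN\ln N$ and a multiple of $N^a$ for the mean number of links when $a<1$, $a=1$ and $a>1$, respectively. Note 12 of their preprint asserts that these results are asymptotically exact for $a<2$. Theorem 2 gives almost sure versions of the first two. The third is too large when each paper is listed once, because $2-1/a<a$ for all $a>1$. This applies to the mean as well: Eq. (22) and $K_i(N)\le N$ give $EL_N=O(N^{2-1/a})$.

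For $p=1$ and constant $M$, a reference list is the set of descendants of a vertex in a random recursive directed acyclic graph. Janson [4] found its limit law. He also proved convergence of all moments, which we do not claim for Theorem 3. The approximation of the recent picks by a Yule tree in Appendix C is his idea. The averaging over copying coins and the reduction to the ranked citation counts are what allow us to take $p<1$.

Burghart [5] treated the same case through the Markov chain (1), and obtained the limit law of the count of a single prescribed vertex in each range of ages. His argument uses an exact product formula for $p=1$. Integrating his law over the age of the vertex gives the same constant as our formula for $T_N(xN)$ at $p=1$. Theorem 1 describes all the ranks simultaneously, in one realization, and is uniform in $p$.

The chain (1) is essentially a nonlinear urn, and the convergence of such urns to fixed points is classical [10]. Maximal degrees of order $N/\ln N$ and $N$ arise by a similar mechanism in preferential attachment with choice [11]. Lemma 1 follows the usual scheme of a recursion for the mean plus concentration [12], with an extra argument because reference lists are unbounded. Lemma 2 is a version of the differential equation method [13], in which concavity keeps the error bounded for all time.

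Undirected copying models also become dense beyond a threshold [14], and have recently been analysed rigorously [15]. There an author copies incoming as well as outgoing links, and in the dense phase the number of links fluctuates on the scale of its mean [14]. In the RCS model, by Theorem 2, it obeys a strong law of large numbers.

Our theorems are asymptotic, and concern ranks and cumulative counts. They do not cover the later variant of the model in which authors pick only recent papers [16].

1. D. J. de Solla Price, "Little Science, Big Science" (Columbia University Press, New York, 1963).
2. M. V. Simkin and V. P. Roychowdhury, "Copied citations create renowned papers?", arXiv preprint (May 2003).
3. P. L. Krapivsky and S. Redner, "Network growth by copying", Phys. Rev. E 71, 036118 (2005); preprint "Log-networks", cond-mat/0410379.
4. S. Janson, "The number of descendants in a random directed acyclic graph", arXiv:2302.12467 (2023).
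5. F. Burghart, "Ancestries in random $d$-DAGs", arXiv:2606.30475 (2026).
6. Z. K. Silagadze, "Citations and the Zipf-Mandelbrot law", Complex Syst. 11, 487 (1997).
7. S. Boucheron, G. Lugosi and P. Massart, "Concentration Inequalities" (Oxford University Press, 2013), Theorem 3.1.
8. K. B. Athreya and P. E. Ney, "Branching Processes" (Springer, Berlin, 1972), Chapter III.
9. C. Steinbock, O. Biham and E. Katzav, "Analytical results for the in-degree and out-degree distributions of directed random networks that grow by node duplication", arXiv:1807.01591 (2018).
10. B. M. Hill, D. Lane and W. Sudderth, "A strong law for some generalized urn processes", Ann. Probab. 8, 214 (1980).
11. Y. Malyshkin and E. Paquette, "The power of choice combined with preferential attachment", Electron. Commun. Probab. 19, no. 44 (2014).
12. B. Bollobás, O. Riordan, J. Spencer and G. Tusnády, "The degree sequence of a scale-free random graph process", Random Struct. Algorithms 18, 279 (2001).
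13. N. C. Wormald, "Differential equations for random processes and random graphs", Ann. Appl. Probab. 5, 1217 (1995).
14. U. Bhat, P. L. Krapivsky, R. Lambiotte and S. Redner, "Densification and structural transitions in networks that grow by node copying", arXiv:1610.01662 (2016).
15. P. S. Dey, N. Maitra, J. M. Manthripragada and G. Terlov, "Uniform duplication-divergence random graphs I: Degrees and local limits", arXiv:2611.00123 (2026).
16. M. V. Simkin and V. P. Roychowdhury, "A mathematical theory of citing", J. Am. Soc. Inf. Sci. Technol. 58, 1661 (2007).
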